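\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{{#1}\right\}}
\newcommand{\fdp}{\mathsf{FDP}}
\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\nulls}{\mathcal{H}_0}
\newcommand{\h}{\mathsf{h}}
\newcommand{\nmin}{n_{\min}}

\title{The false discovery rate of competition-based testing\\ with unequal control groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Competition-based procedures, such as the knockoff filter, control the false discovery rate (FDR) at the nominal level $\alpha$ when every hypothesis has the same number of negative controls. Lee, Barber, Samworth and Ren recently extended them to unequal control groups, with an FDR bound whose inflation factor can grow without limit with the number of hypotheses. We determine the true worst case. Over all numbers of hypotheses and all group sizes, the largest FDR is
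\[\alpha\left\{\log(1/\alpha)-\log\log(1/\alpha)+\gamma-1+o(1)\right\}\quad\text{as }\alpha\to0,\]
where $\gamma$ is Euler's constant. The inflation factor is therefore bounded in the number of hypotheses, but not in $\alpha$; at $\alpha=0.05$ the FDR can exceed $0.1$. We also find how the worst case depends on the offset in the procedure's estimate of the number of false discoveries, and show that no fixed offset restores the nominal level. The sharp upper bound adapts the argument that Barber and Samworth introduced for independent compound p-values.
\end{abstract}

\section{Introduction}\label{sec:intro}

The knockoff filter \citep{bc15} and target--decoy search \citep{eg07} control the false discovery rate without knowledge of any null distribution. Each test score competes against negative controls, and the competitions won by controls are used to estimate the number of false discoveries.

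Suppose that for each hypothesis $j\in[m]:=\{1,\dots,m\}$ we observe a test score $S_{j,0}$ and $n_j\geq1$ control scores $S_{j,1},\dots,S_{j,n_j}$. Let $\nulls\subseteq[m]$ index the true nulls. We assume throughout that
\begin{equation}\label{eqn:exch}
\text{for $j\in\nulls$, $(S_{j,0},\dots,S_{j,n_j})$ is exchangeable given all other scores,}
\end{equation}
and that, almost surely, there are no ties within a competition or among the winning scores $M_j=\max_{0\leq k\leq n_j}S_{j,k}$. No distributional assumption is placed on the non-null competitions.

The classical theory needs $n_1=\dots=n_m$. Controls are often unevenly available, however, and \citet{lee26} have proposed a procedure for arbitrary group sizes. This paper asks how large the FDR of that procedure can be.

\subsection{Background: competitions and compound p-values}

Let $X_j=\One{S_{j,0}=M_j}$, and call $j$ a \emph{winner} if $X_j=1$. A null is a winner with odds $w_j=1/n_j$. Fix \emph{offsets} $c_j\geq w_j$ and define
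\begin{equation}\label{eqn:z}
z_j=c_j+\sum_{\ell:\,M_\ell>M_j}w_\ell(1-X_\ell).
\end{equation}
Set $p_j=\min\{z_j/m,1\}$ for winners and $p_j=1$ otherwise. \citet[Theorem 3]{lee26} show that these are compound p-values in the sense of \citet{arm22}, meaning that $\sum_{j\in\nulls}\PP{p_j\leq t}\leq mt$ for all $t\in[0,1]$. They then apply the Benjamini--Hochberg (BH) procedure \citep{bh95}. At level $\alpha\in(0,1)$, this computes
\begin{equation}\label{eqn:R}
R=\max\Big\{r\in\{0,\dots,m\}:\sum_{j=1}^mX_j\One{z_j\leq\alpha r}\geq r\Big\}
\end{equation}
and rejects the $R$ winners with $z_j\leq\alpha R$. We call this the \emph{competition procedure}. If $V$ of the rejected hypotheses are null, then $\fdp=V/(1\vee R)$ and $\fdr=\EE{\fdp}$.

Two choices of offsets are considered by \citet{lee26}. Their default is the \emph{individual offsets} $c_j=1/n_j$. Their main FDR theorem concerns the \emph{common offset} $c_j=1/\nmin$, where $\nmin=\min_jn_j$.

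\subsection{Background: existing bounds on FDR}

With equal group sizes, the competition procedure is Selective SeqStep+, and $\fdr\leq\alpha$ \citep{bc15,gz19,emery20}. For unequal sizes and the common offset, \citet[Theorem 5]{lee26} prove that
\begin{equation}\label{eqn:lee}
\fdr\leq\alpha\min\{\h_\Lambda,C\},\qquad
\Lambda=\sum_{j=1}^m\frac{\nmin}{n_j+1},\qquad
C=\sum_{j=1}^m\frac{1}{m_j+n_j/\nmin-1}.
\end{equation}
Here $m_j$ is the number of competitions of the same size as the $j$th, and $\h_t=\int_0^1\frac{1-x^t}{1-x}\,dx$ interpolates the harmonic numbers. When each size occurs often, $C$ is close to the number of distinct sizes and $\h_\Lambda$ is of order $\log m$, so the factor in~\eqref{eqn:lee} is unbounded. For the individual offsets, the only bound we know of is $\fdr\leq\alpha\h_m$, which holds for all compound p-values \citep{arm22}.

\citet{bs25} showed that BH has $\fdr\leq1.93\alpha$ for \emph{independent} compound p-values, whereas positive dependence alone permits inflation of order $\log m$. The p-values built from~\eqref{eqn:z} are dependent, because they share the sum over control wins, but they are driven by independent indicators. The existing results leave open which of the two behaviors applies.

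\subsection{Contributions and outline}

We show that neither applies. The worst-case inflation does not depend on $m$, but it grows like $\log(1/\alpha)$, and we determine it up to an additive $o(1)$ for both choices of offsets.

The sharp upper bound rests on the main idea of \citet{bs25}. They condition on the non-nulls and separate outcomes by the number of false discoveries. They then use Harris's inequality to show that the chance of BH stopping at a threshold, given that it has passed all larger ones, is at most an unconditional probability. In their setting, the number of false discoveries determines the threshold. Here it does not, since a win by null $j$ also removes the term $w_j$ from later p-values, and this \emph{refund} reveals which null has won. We show that unequal refunds produce the logarithm, and that a cumulative form of the Harris argument gives the exact limit on what they can produce.

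Section~\ref{sec:main} states the results, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} discusses related work and remaining questions. The proofs are in the appendices.

\section{Main results}\label{sec:main}

Throughout, we write
\[c=\min_{j\in[m]}c_j,\qquad \rho=\max\{\alpha,c\}.\]
The upper bounds hold for every $m$, all group sizes, all offsets $c_j\geq1/n_j$, and every distribution satisfying the assumptions of Section~\ref{sec:intro}.

\subsection{Bounds that do not depend on the number of hypotheses}

We begin with explicit bounds, whose proofs are short.

\begin{theorem}[Upper bound for arbitrary group sizes]\label{thm:explicit}
The competition procedure at level $\alpha\in(0,1)$ satisfies
\[\fdr\leq\alpha\Big(1+\frac{3}{2c}\Big),\qquad\text{and, if $\rho\leq1$,}\qquad\fdr\leq\alpha\big\{\log(1/\rho)+4\big\}.\]
\end{theorem}

In particular, $\fdr\leq\alpha\{\log(1/\alpha)+4\}$ for both choices of offsets. With the common offset, $\log(1/\alpha)$ can be replaced by $\log\nmin$ if that is smaller.

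The proof of Theorem~\ref{thm:explicit} does not use the fact that additional winners can only increase $R$. Using this monotonicity, through Harris's inequality, lowers the inflation factor by an unbounded amount.

\begin{theorem}[Sharp upper bound]\label{thm:sharp}
\begin{enumerate}
\item[(a)] If $\rho<1$, then
\[\fdr\leq\alpha\big\{\log(1/\rho)-\log\log(1/\rho)+10\big\}.\]
\item[(b)] There is a universal function $\epsilon$, with $\epsilon(\alpha)\to0$ as $\alpha\to0$, such that
\[\fdr\leq\alpha\big\{\log(1/\alpha)-\log\log(1/\alpha)+\gamma-1+\epsilon(\alpha)\big\}.\]
\end{enumerate}
\end{theorem}

\subsection{The worst case}

The next result shows that Theorem~\ref{thm:sharp} is attained, even when the competitions are mutually independent.

\begin{proposition}[Lower bound for unequal group sizes]\label{prop:lower}
Fix $\alpha\in(0,1)$, $c>0$, $\delta>0$ and an integer $K\geq2$ with $\mu:=\alpha K-c>0$. Let $\mu_r$ be the length of the interval $(\alpha(r-1),\alpha r]\cap(c,\infty)$. There exist independent competitions with $\nmin=\lceil1/c\rceil$ for which the competition procedure with offsets $c_j\equiv c$ satisfies
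\begin{equation}\label{eqn:lower}
\fdr\geq e^{-\mu}\sum_{r=1}^K\frac{\mu_r}{r}+\frac{2}{K+1}\PP{\mathrm{Pois}(\mu)\geq2}-\delta.
\end{equation}
If $1/c$ is an integer, then~\eqref{eqn:lower} also holds for the individual offsets.
\end{proposition}

Let $\fdr^*(\alpha)$ be the supremum of the FDR over $m$, the group sizes, $\nulls$ and the distribution of the scores, when the common offset is used. Let $\fdr^*(\alpha,c)$ be the corresponding supremum when $c_j\equiv c$ and the sizes are restricted by $n_j\geq1/c$. The upper and lower bounds combine to give our main conclusion.

\begin{theorem}[Worst-case FDR]\label{thm:worst}
As $\alpha\to0$,
\[\fdr^*(\alpha)=\alpha\big\{\log(1/\alpha)-\log\log(1/\alpha)+\gamma-1+o(1)\big\}.\]
The same expansion holds with the individual offsets in place of the common offset. Moreover, whenever $\rho=\max\{\alpha,c\}\leq1/e$,
\[-3\leq\frac{\fdr^*(\alpha,c)}{\alpha}-\big\{\log(1/\rho)-\log\log(1/\rho)\big\}\leq10.\]
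\end{theorem}

Taking $c=1/\nmin$ shows that the worst-case inflation for a given smallest group size is governed by $\min\{\nmin,1/\alpha\}$. Thus the most severe inflation occurs when all control groups are large.

\subsection{Recovering the nominal level}

By Theorem~\ref{thm:explicit}, a large offset $c$ reduces the inflation factor to $1+\mathcal{O}(1/c)$. This rate cannot be improved, so no fixed offset gives control at every level.

\begin{proposition}[Lower bound for large offsets]\label{prop:large}
For every $c\geq1$,
\[\liminf_{\alpha\to0}\frac{\fdr^*(\alpha,c)}{\alpha}\geq1+\frac{1}{600c}.\]
Two distinct group sizes suffice for this bound.
\end{proposition}

The inflation does disappear if every winner receives the same refund. Label the hypotheses so that $M_1>\dots>M_m$, and put $w_*=\min_jw_j$.

\begin{proposition}[Upper bound with equal refunds]\label{prop:equal}
Let
\[\tau=\max\Big\{k\in[m]:w_*+\sum_{j\leq k}w_j\leq(\alpha+w_*)\sum_{j\leq k}X_j\Big\},\]
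with $\tau=0$ if the set is empty. Rejecting the winners $j\leq\tau$ gives $\fdr\leq\alpha$.
\end{proposition}

This rule is Selective SeqStep+ when the sizes are equal. It can lose much power when many winners have $w_j-w_*$ comparable to $\alpha$, and we include it mainly to locate the cause of the inflation.

\section{Examples}\label{sec:examples}

\subsection{Example (a): a wide range of group sizes}
Take $m=10^4$, with each of the sizes $1,\dots,50$ occurring $200$ times, and use the common offset. The factor in~\eqref{eqn:lee} is about $7.1$, and it increases as more hypotheses with these sizes are added. Theorem~\ref{thm:explicit} gives the factor $2.5$, as it does for every design with $\nmin=1$.

\subsection{Example (b): inflation at a conventional level}
Take $\alpha=0.05$ and $K=8$ in Proposition~\ref{prop:lower}, and let $c$ and $\delta$ tend to zero. The right side of~\eqref{eqn:lower} tends to
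\[0.05\,e^{-0.4}\,\h_8+\tfrac29\big(1-1.4\,e^{-0.4}\big)>0.104.\]
For either choice of offsets, the FDR can therefore be more than twice its nominal level.

\subsection{Example (c): unequal null probabilities}
Our upper bounds use only one consequence of~\eqref{eqn:exch}: given the ordering and the non-null outcomes, the null indicators $X_j$ are independent with odds at most $w_j\in(0,1]$. They therefore apply to any ordered testing problem with this structure, whether or not $1/w_j$ is an integer. One instance is Selective SeqStep applied to independent p-values $P_j$ in a fixed order, with hypothesis-specific cutoffs $\lambda_j\in(0,1/2]$. In that case $X_j=\One{P_j\leq\lambda_j}$ and $w_j=\lambda_j/(1-\lambda_j)$.

\section{Discussion}\label{sec:discussion}

Unequal control groups inflate the FDR of competition-based testing by a factor that depends on the nominal level and the offset, and that remains bounded as the number of hypotheses grows. In the worst case, the leading contribution comes from outcomes with a single false discovery. The construction that attains it is finely tuned, so our results do not imply that large inflation is typical.

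\subsection{Additional related work}

The factor $\log(1/\alpha)$ also appears in the FDR-linking theorem of \citet{su18}, where the nulls are independent or positively dependent and the non-nulls may be chosen adversarially after seeing them. In our lower bound the non-null competitions are independent of the null ones, and the refunds carry the information instead. Monotonicity limits what can be done with that information, which accounts for the term $-\log\log(1/\alpha)$. The staircase form of the construction is in the spirit of \citet{gr08}.

Theorem~\ref{thm:explicit} combines two known tools: the summation argument of \citet{by01}, and an exponential supermartingale of the kind used by \citet{kr20}. \citet{ks19} bound the FDR of a multilayer knockoff filter through a related expected supremum, and \citet{ywb22} derive simultaneous bounds on a weighted FDP with feature-specific numbers of knockoffs. The proof of Proposition~\ref{prop:equal} follows the leave-one-out argument of \citet{ddr18}.

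For another connection between competitions and BH, see \citet{df26}. \citet{lim26} shows that BH can exceed its nominal level with weighted conformal p-values, which also pool controls with unequal weights.

\subsection{Extensions and open questions}

Theorem~\ref{thm:worst} is exact only as $\alpha\to0$. The additive constants in our finite-level bounds are not optimized, and the value of $\fdr^*(0.05)$ remains unknown. \citet{lee26} also study competitions in which several test scores share their controls. The win indicators are then dependent, and our results do not cover that setting.

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{S\arabic{theorem}}

\section{Proofs of upper bounds on FDR}\label{app:upper}

\subsection{Preliminaries: reduction to independent indicators}

Let $\mathcal{G}$ be generated by the scores of the non-null competitions and the \emph{sorted} scores of each null competition. By~\eqref{eqn:exch}, permuting the scores of one null competition leaves the joint distribution of all scores unchanged. The same is then true if we apply independent uniform permutations to all null competitions, and these permutations do not affect $\mathcal{G}$. Hence, given $\mathcal{G}$, the indicators $(X_j)_{j\in\nulls}$ are independent with $\PP{X_j=1}=1/(n_j+1)$. The winning scores and the non-null indicators are $\mathcal{G}$-measurable.

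In Appendices~\ref{app:upper} and~\ref{app:lemmas} we work conditionally on $\mathcal{G}$, and relabel so that $M_1>\dots>M_m$. All bounds obtained are nonrandom, so they also hold unconditionally. We use only independence and
\begin{equation}\label{eqn:odds}
\PP{X_j=1}\leq w_j\PP{X_j=0},\qquad 0<w_j\leq1,\qquad j\in\nulls.
\end{equation}

For $x>0$, define
\[V(x)=\sum_{j\in\nulls}X_j\One{z_j\leq x},\]
which is nondecreasing in $x$. On the event $\mathcal{A}=\{V\geq1\}$ we have
\begin{equation}\label{eqn:rewrite}
V=V(\alpha R),\qquad\fdp=\alpha\cdot\frac{V(\alpha R)}{\alpha R},\qquad\alpha R\geq\rho.
\end{equation}
The last inequality holds because $R\geq1$ and every $z_j$ is at least $c$. Outside $\mathcal{A}$, the FDP is zero.

Changing $X_j$ from $0$ to $1$ creates a winner and increases none of $z_1,\dots,z_m$. It follows that
\begin{equation}\label{eqn:monotone}
\text{$R$ and each $V(x)$ are nondecreasing functions of $(X_j)_{j\in\nulls}$.}
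\end{equation}
The following two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:moments}
For all $x>0$, we have $\EE{V(x)}\leq x$ and $\EE{V(x)(V(x)-1)}\leq2x^2$.
\end{lemma}

\begin{lemma}\label{lem:maximal}
For $a>0$ let $Y(a)=\sup_{x\geq a}V(x)/x$, and let $Z=\sup_{x>0}(V(x)-1)_+/x$. Then:
\begin{enumerate}
\item[(i)] $\EE{\sup_{x>0}V(x)/x}\leq1+3/(2c)$;
\item[(ii)] $Y(a)$ is stochastically dominated by $\big(1+\sqrt{3\xi/(2a)}\,\big)^2$, where $\xi\sim\mathrm{Exp}(1)$;
\item[(iii)] $\EE{Z^{3/2}}\leq18$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:explicit}}

The first bound follows from~\eqref{eqn:rewrite} and Lemma~\ref{lem:maximal}(i). For the second, note that for $x\in[\rho,4]$,
\[\frac{V(x)}{x}=V(x)\Big(\int_x^4\frac{ds}{s^2}+\frac14\Big)\leq\int_\rho^4\frac{V(s)}{s^2}\,ds+Y(4).\]
The resulting inequality is trivially true for $x>4$ as well. By~\eqref{eqn:rewrite}, Lemma~\ref{lem:moments} and Lemma~\ref{lem:maximal}(ii), and since $\EE{\sqrt\xi}=\sqrt\pi/2$,
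\[\frac{\fdr}{\alpha}\leq\log(4/\rho)+1+\sqrt{3\pi/8}+\frac38\leq\log(1/\rho)+3.85.\]

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $G=\PP{\mathcal{A}}$. We separate the first false discovery from the others by writing
\[\fdp=\frac{\mathbf{1}_{\mathcal{A}}}{1\vee R}+\frac{(V-1)_+}{1\vee R}.\]
The second term is at most $\alpha Z\mathbf{1}_{\mathcal{A}}$. By H\"older's inequality and Lemma~\ref{lem:maximal}(iii),
\begin{equation}\label{eqn:second}
\EE{\frac{(V-1)_+}{1\vee R}}\leq18^{2/3}\alpha G^{1/3}\leq7\alpha G^{1/3}.
\end{equation}

For the first term, define $g(r)=\PP{\mathcal{A}\cap\{R\leq r\}}$ for integers $r\geq1$. Since $1/R=\sum_{r\geq R}1/\{r(r+1)\}$ for $R\geq1$,
\begin{equation}\label{eqn:abel}
\EE{\frac{\mathbf{1}_{\mathcal{A}}}{1\vee R}}=\sum_{r=1}^\infty\frac{g(r)}{r(r+1)}.
\end{equation}

The next step is where we use the idea of \citet{bs25}. Harris's inequality \citep{harris60} states that, for independent Bernoulli variables, an increasing event $E$ and a decreasing event $F$ satisfy $\PP{E\cap F}\leq\PP{E}\PP{F}$. By~\eqref{eqn:monotone}, the event $\{V(\alpha r)\geq1\}$ is increasing and $\{R\leq r\}$ is decreasing. Both occur on $\mathcal{A}\cap\{R\leq r\}$. Using Lemma~\ref{lem:moments}, we obtain
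\[g(r)\leq\PP{V(\alpha r)\geq1}\,\PP{R\leq r}\leq\alpha r\,\PP{R\leq r}.\]
In particular $g(r)\leq\alpha r$. Since also $\PP{R\leq r}\leq1-G+g(r)$, we conclude that
\begin{equation}\label{eqn:key}
g(r)\leq(1-G)\,\alpha r+(\alpha r)^2.
\end{equation}
The factor $1-G$ expresses a trade-off: false discoveries at large thresholds reduce the chance of stopping at a small threshold, where a false discovery costs more.

Put $r_0=\lceil\rho/\alpha\rceil$ and $K=\lfloor G/\alpha\rfloor$. By~\eqref{eqn:rewrite}, $g(r)=0$ for $r<r_0$. In~\eqref{eqn:abel}, apply~\eqref{eqn:key} for $r_0\leq r\leq K$, and the bound $g(r)\leq G$ for $r>K$. This gives
\[\EE{\frac{\mathbf{1}_{\mathcal{A}}}{1\vee R}}\leq\alpha(1-G)\sum_{r=r_0}^K\frac1{r+1}+\alpha^2K+\frac{G}{K+1}.\]
We have $\alpha K\leq G<\alpha(K+1)$, so adding~\eqref{eqn:second} yields
\begin{equation}\label{eqn:master}
\frac{\fdr}{\alpha}\leq(1-G)\sum_{r=r_0}^K\frac1{r+1}+1+G+7G^{1/3}.
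\end{equation}
It remains to maximize over $G\in[0,1]$. We use the elementary inequality
\begin{equation}\label{eqn:logG}
\log G-GL\leq-\log L-1\qquad(G,L>0).
\end{equation}

\paragraph{Part (a).} Let $L=\log(1/\rho)$. If $K<r_0$, the sum in~\eqref{eqn:master} is empty, and the claim follows because $L-\log L\geq1$. Otherwise $G\geq\rho\geq\alpha$, and
\[\sum_{r=r_0}^K\frac1{r+1}\leq\log\frac{K+1}{r_0}\leq\log\frac{G+\alpha}{\rho}\leq L+\log(2G).\]
By~\eqref{eqn:logG} and the bound $G\log(1/G)\leq1/e$,
\[(1-G)\{L+\log(2G)\}\leq L+\log2+(\log G-GL)+G\log(1/G)\leq L-\log L+0.07.\]
The other terms in~\eqref{eqn:master} sum to at most $9$, which proves the claim.

\paragraph{Part (b).} Now let $L=\log(1/\alpha)$. Replacing $r_0$ by $1$ in~\eqref{eqn:master} gives
\begin{equation}\label{eqn:masterb}
\frac{\fdr}{\alpha}\leq(1-G)\h_{K+1}+9G^{1/3}.
\end{equation}
Note that $\h_{K+1}\leq1+\log(1+G/\alpha)$. If $G\leq L^{-2}$, then $\h_{K+1}\leq L-2\log L+\mathcal{O}(1)$. If $G\geq2(\log L)/L$, then $(1-G)\h_{K+1}\leq(1-G)(L+2)\leq L-2\log L+2$. In both cases, the right side of~\eqref{eqn:masterb} is below $L-\log L+\gamma-1$ once $\alpha$ is smaller than a universal constant.

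In the remaining range $L^{-2}<G<2(\log L)/L$, we have $G\to0$ and $G/\alpha\to\infty$ uniformly as $\alpha\to0$. Hence $\h_{K+1}=L+\log G+\gamma+o(1)$ uniformly, and the right side of~\eqref{eqn:masterb} equals
\[L+\gamma+(\log G-GL)+o(1).\]
By~\eqref{eqn:logG}, this is at most $L-\log L+\gamma-1+o(1)$.

\subsection{Proof of Proposition~\ref{prop:equal}}

Write $R_k=\sum_{j\leq k}X_j$ and $W_k=\sum_{j\leq k}w_j$. For $j\in\nulls$, let $\tau^j$ and $R^j$ be the threshold and the number of rejections after $X_j$ is set to $1$. Neither depends on $X_j$, so by~\eqref{eqn:odds},
\[\fdr=\sum_{j\in\nulls}\EE{\frac{X_j\One{j\leq\tau^j}}{1\vee R^j}}\leq\sum_{j\in\nulls}\EE{\frac{w_j(1-X_j)\One{j\leq\tau^j}}{1\vee R^j}}.\]
Let $\sigma$ be the largest $k\in\{0,\dots,m\}$ with $w_*+W_k\leq(\alpha+w_*)(R_k+1)$. Suppose that $X_j=0$. Setting $X_j$ to $1$ adds one to $R_k$ for every $k\geq j$. Therefore $j\leq\tau^j$ if and only if $j\leq\sigma$, and in that case $\tau^j=\sigma$ and $R^j=R_\sigma+1$. Finally,
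\[\sum_{j\leq\sigma}w_j(1-X_j)\leq W_\sigma-w_*R_\sigma\leq\alpha(R_\sigma+1),\]
which gives $\fdr\leq\alpha$.

\section{Proofs of lower bounds on FDR}\label{app:lower}

Both constructions specify an ordered list of mutually independent competitions. In the $j$th competition, the control scores are i.i.d.\ uniform on $(-j,-j+1)$. A null test score is an independent draw from the same distribution, and a non-null test score equals $-j+1$. The assumptions of Section~\ref{sec:intro} then hold, the winning scores decrease along the list, and every non-null is a winner.

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $r_1=\lfloor c/\alpha\rfloor+1\leq K$, so that $\mu_r>0$ exactly when $r\geq r_1$. Take an integer $N\geq\max\{1/c,1/\alpha\}$. For $0\leq r\leq K$, put
\[N_r=N+K-r,\qquad v_r=1/N_r.\]
Then $v_r\leq1/N$ and $v_r-v_{r-1}\geq(N+K)^{-2}$.

The list consists of blocks $r=r_1,\dots,K$. Block $r$ contains, in order:
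\begin{itemize}
\item $\lfloor\mu_rN_r\rfloor$ \emph{main} nulls, each with $N_r$ controls;
\item some \emph{padding} nulls, each with $(N+K)^2$ controls;
\item non-nulls, each with $\lceil1/c\rceil$ controls. There are $r_1-1$ of these in the first block and one in each later block.
\end{itemize}
Thus the blocks up to $r$ contain $r-1$ non-nulls in total. Under either set of offsets in the proposition, each non-null has offset $c$ and each null has offset at most $c$.

Let $T_r$ be the sum of $w_j$ over the nulls in the blocks up to $r$. We choose the numbers of padding nulls, block by block, so that
\begin{equation}\label{eqn:tuning}
\alpha r+v_{r-1}<c+T_r\leq\alpha r+v_r.
\end{equation}
To see that this is possible, note that before block $r$ is padded, $c+T_r$ is at most $\alpha r+v_{r-1}$. This follows from $c+\mu_{r_1}=\alpha r_1$ for the first block, and from~\eqref{eqn:tuning} at $r-1$ for later blocks. Each padding null then adds at most $v_r-v_{r-1}$, so we add them until the left inequality first holds.

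Suppose that exactly one null wins, and that it is a main null in block $b$. This null and the $b-1$ non-nulls in the blocks up to $b$ all satisfy
\[z_j\leq c+T_b-v_b\leq\alpha b,\]
so $R\geq b$ and the null is rejected. For $b<r\leq K$, the non-null in block $r$ has
\[z_j=c+T_r-v_b>\alpha r+v_{r-1}-v_b\geq\alpha r,\]
and later non-nulls have values at least as large. So at most $r-1$ winners have $z_j\leq\alpha r$. Since there are only $K$ winners, $R>K$ is also impossible. Hence $R=b$ and $\fdp=1/b$.

Suppose instead that $k\geq2$ nulls win. There are then $K-1+k\geq K+1$ winners, each with $z_j\leq c+T_K\leq\alpha K+1/N\leq\alpha(K+1)$. All of them are rejected, so $\fdp=k/(K-1+k)\geq2/(K+1)$.

Finally, let $N\to\infty$. The largest null weight tends to zero, $T_K\to\mu$ by~\eqref{eqn:tuning}, and the total weight of the main nulls in block $b$ tends to $\mu_b$. The probability that null $j$ is the only null winner is $w_j\prod_{\ell\in\nulls}(1+w_\ell)^{-1}$. The first of our two cases therefore has limiting probability $\mu_be^{-\mu}$ for block $b$. The number of null winners converges in distribution to $\mathrm{Pois}(\mu)$. Taking $N$ large enough proves~\eqref{eqn:lower}.

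\subsection{Proof of Theorem~\ref{thm:worst}}

The upper bounds follow from Theorem~\ref{thm:sharp}.

For the first lower bound, let $L=\log(1/\alpha)$ and $K=\lceil1/(\alpha L)\rceil$. Apply Proposition~\ref{prop:lower} with $c=1/n$, which is the common offset in that construction, and let $n\to\infty$ and $\delta\to0$. For either choice of offsets, the worst-case FDR is at least $\alpha e^{-\alpha K}\h_K$. Since $\h_K\geq\log K+\gamma$, for small $\alpha$ we have
\[e^{-\alpha K}\h_K\geq(1-1/L-\alpha)(L-\log L+\gamma)=L-\log L+\gamma-1+o(1).\]

For the second, let $L=\log(1/\rho)\geq1$ and again take $K=\lceil1/(\alpha L)\rceil$. Since $\rho L\leq1/e$, we have $K\geq2$ and $\alpha K>c$. Every $x\in(\alpha(r-1),\alpha r]$ satisfies $\alpha r\leq x+\alpha$, so
\[\sum_{r=1}^K\frac{\mu_r}{\alpha r}\geq\int_c^{\alpha K}\frac{dx}{x+\alpha}\geq\log\frac{1}{2\rho L}=L-\log L-\log2.\]
The right side lies in $(0,L]$, and $\mu\leq1/L+\alpha$. Using $e^{-\mu}\geq1-\mu$ in~\eqref{eqn:lower}, we get
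\[\frac{\fdr^*(\alpha,c)}{\alpha}\geq L-\log L-\log2-1-\alpha L\geq L-\log L-3.\]

\subsection{Proof of Proposition~\ref{prop:large}}

Let $s=\lceil24c\rceil$, $k=s^2$ and $N=\lceil1/\alpha\rceil$. Put $a_1=\lceil(c+k)/\alpha\rceil$ and $a_2=\lceil(c+2k)/\alpha\rceil$. The list consists of four groups, in order:
\begin{itemize}
\item $kN$ nulls with $N$ controls each;
\item $a_1$ non-nulls with one control each;
\item $2k$ nulls with one control each;
\item $a_2-a_1$ non-nulls with one control each.
\end{itemize}
Let $U$ and $B$ be the numbers of winners in the first and third groups. They are independent, $B\sim\mathrm{Bin}(2k,1/2)$, and $U$ converges in distribution to $\mathrm{Pois}(k)$ as $\alpha\to0$. Winners in the first two groups have $z_j\leq c+k\leq\alpha a_1$, so they are always rejected.

If $B\geq k$, every winner has $z_j\leq c+2k\leq\alpha a_2$. All winners are then rejected, and $\fdp=(U+B)/(a_2+U+B)$.

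If $B<k$, the fourth group has $z_j\geq c+2k+1-U/N$, whereas $\alpha R\leq c+2k+\alpha(1+U+2k)$. For each fixed value of $U$, the fourth group is therefore not rejected once $\alpha$ is small enough. In that case $\fdp\geq U/(a_1+U+2k)$.

Applying Fatou's lemma to the sum over the values of $(U,B)$ gives
\begin{align*}
\liminf_{\alpha\to0}\frac{\fdr}{\alpha}
&\geq\frac{k\,\PP{B<k}}{c+k}+\frac{2k\,\PP{B\geq k}+\EE{(B-k)_+}}{c+2k}\\
&\geq1-\frac ck+\frac{\EE{(B-k)_+}}{3k}.
\end{align*}
We have $\EE{(B-k)_+}=\frac k2\binom{2k}{k}4^{-k}\geq\sqrt k/4$. Since $24c\leq s\leq25c$, the last display is at least
\[1-\frac{c}{s^2}+\frac{1}{12s}\geq1+\frac1{24s}\geq1+\frac{1}{600c}.\]

\section{Proofs of supporting lemmas}\label{app:lemmas}

For $0\leq k\leq m$, define
\[A_k=\sum_{j\in\nulls,\,j\leq k}X_j,\qquad D_k=\sum_{j\in\nulls,\,j\leq k}w_j(1-X_j).\]
By~\eqref{eqn:z}, $z_j\geq c_j+D_{j-1}$ for every $j$.

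\subsection{Proof of Lemma~\ref{lem:moments}}

For $j\in\nulls$, let $I_j=X_j\One{w_j+D_{j-1}\leq x}$. Since $c_j\geq w_j$, we have $V(x)\leq\sum_{j\in\nulls}I_j$. Fix $k\geq0$ and let $\mathbb{E}_k$ denote expectation given $X_1,\dots,X_k$. By independence and~\eqref{eqn:odds},
\[\mathbb{E}_k\Big[\sum_{j\in\nulls,\,j>k}I_j\Big]\leq\mathbb{E}_k\Big[\sum_{j\in\nulls,\,j>k}w_j(1-X_j)\One{w_j+D_{j-1}\leq x}\Big]\leq x.\]
The last step holds because each nonzero term is an increment of the nonnegative, nondecreasing sequence $(D_j)$ that ends at or below $x$.

The case $k=0$ gives the first claim. Conditioning on $X_1,\dots,X_k$ for each $k\in\nulls$ gives $\EE{\sum_{k<j}I_kI_j}\leq x\,\EE{\sum_kI_k}\leq x^2$, which implies the second.

\subsection{Proof of Lemma~\ref{lem:maximal}}

Fix $\lambda>0$ and put $\theta=\lambda/(1+3\lambda/2)$. The inequalities $1-e^{-\lambda}\geq\lambda/(1+\lambda)$ and $\log(1+y)\geq2y/(2+y)$ for $y\geq0$ show that $e^\theta-1\leq1-e^{-\lambda}$. By concavity, for $w\in(0,1]$,
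\[w(e^\theta-1)\leq w(1-e^{-\lambda})\leq1-e^{-\lambda w}.\]
Together with~\eqref{eqn:odds}, this gives $\EE{e^{\theta X_j-\lambda w_j(1-X_j)}}\leq1$ for $j\in\nulls$. Hence $e^{\theta A_k-\lambda D_k}$ is a nonnegative supermartingale starting at $1$, and Ville's inequality gives, for all $t>0$,
\begin{equation}\label{eqn:ville}
\PP{A_k\geq(1+3\lambda/2)(D_k+t/\lambda)\text{ for some }k}\leq e^{-t}.
\end{equation}
If $V(x)\geq1$ and $k$ is the last null counted in $V(x)$, then $D_k=D_{k-1}$, and so
\begin{equation}\label{eqn:last}
V(x)\leq A_k,\qquad c+D_k\leq x.
\end{equation}

\paragraph{Part (i).} Take $t=\lambda c$ in~\eqref{eqn:ville}. By~\eqref{eqn:last},
\[\PP{\sup_{x>0}V(x)/x>1+3\lambda/2}\leq e^{-\lambda c}.\]
Integrating this tail bound proves the claim.

\paragraph{Part (ii).} Take $\lambda=\sqrt{2t/(3a)}$. Outside the event in~\eqref{eqn:ville}, it follows from~\eqref{eqn:last} that for all $x\geq a$,
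\[\frac{V(x)}{x}\leq\Big(1+\frac{3\lambda}{2}\Big)\Big(1+\frac{t}{\lambda a}\Big)=\Big(1+\sqrt{\frac{3t}{2a}}\,\Big)^2.\]
This holds with probability at least $1-e^{-t}$ for each $t>0$, as required.

\paragraph{Part (iii).} For $x\leq1$, we have $x^{-3/2}=1+\frac32\int_x^1s^{-5/2}\,ds$. Since $V(\cdot)$ is nondecreasing,
\[Z^{3/2}\leq Y(1)^{3/2}+\frac32\int_0^1(V(s)-1)_+^{3/2}\,s^{-5/2}\,ds.\]
For integers $v\geq0$, we have $(v-1)_+^{3/2}\leq v(v-1)$. By Lemma~\ref{lem:moments}, the second term therefore has expectation at most $3\int_0^1s^{-1/2}\,ds=6$. By part (ii), the first has expectation at most
\[\EE{\big(1+\sqrt{3\xi/2}\,\big)^3}=1+3\sqrt{\tfrac32}\,\Gamma(\tfrac32)+\tfrac92+\big(\tfrac32\big)^{3/2}\Gamma(\tfrac52)<12.\]
Adding the two bounds gives $\EE{Z^{3/2}}\leq18$.

\end{document}
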